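\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\calclayout
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\re}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Multilinear extrapolation with one majorant]{Extrapolation for multilinear Muckenhoupt classes with a single majorant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the extrapolation theorem of Li, Martell, and Ombrosi for the classes $A_{\vec p,\vec r}$. All the exponents are changed at once, by multiplying the weights by powers of one integrable function. The new weights are then tested on a cube by evaluating them at one point. The argument uses no duality, no iteration over the exponents, and no previous result on Muckenhoupt weights; its only outside ingredient is the boundedness of the centered maximal operator of a measure. It also gives Nieraeth's quantitative form of the theorem.
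\end{abstract}

\maketitle

\section{Introduction}

By the extrapolation theorem of Rubio de Francia \cite{RdF}, an inequality which holds in $L^p(w)$ for one exponent $p$ and every $w\in A_p$ holds in $L^q(v)$ for every $1<q<\infty$ and every $v\in A_q$. Its many variants are described in \cite{CMP,Duo}. The first multivariable versions \cite{GM,CM} place a separate condition on each weight. The classes $A_{\vec p}$ of \cite{LOPTT} impose instead one joint condition, and extrapolation for them, and for the more general classes $A_{\vec p,\vec r}$, was established by Li, Martell, and Ombrosi \cite{LMO}.

The proof in \cite{LMO} rests on a structural lemma which describes $A_{\vec p,\vec r}$ in terms of off-diagonal classes over a doubling measure. The off-diagonal extrapolation theorem of \cite{Duo} then moves one exponent, and the procedure is iterated. This scheme was extended to infinite exponents in \cite{LMMOV}. Nieraeth \cite{Nie} found a second proof, which is quantitative and is the closest to ours. It rescales to the Banach range, dualizes, dominates the multisublinear maximal function by a product of auxiliary operators, and runs a Rubio de Francia algorithm for each of them. This handles a special configuration of the exponents, and the general case again follows by iteration. Recently, Cao \cite{Cao} has extrapolated to Banach function spaces on which a multisublinear maximal operator is bounded, combining a multilinear Rubio de Francia algorithm with a stopping-time argument and convex analysis.

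Our goal is to show that the theorem of \cite{LMO} has a direct proof, in which $\vec p$ is replaced by $\vec q$ in a single step.

Let us fix the notation. Cubes in $\re^n$ have sides parallel to the axes, a weight is a measurable function which is positive and finite a.e., and $0\cdot\infty=0$. For a weight $y$ and a cube $Q$ we write
\[
\av{y}_{\rho,Q}=\Big(\fint_Q y^\rho\,dx\Big)^{\frac1\rho},\quad 0<\rho<\infty,
\qquad
\av{y}_{\infty,Q}=\esssup_Q y .
\]
Let $m\ge1$ and $\vec r\in[1,\infty)^{m+1}$. To $\vec p\in[1,\infty)^m$ we associate $\frac1p=\sum_{i=1}^m\frac1{p_i}$ and the numbers
\begin{equation}\label{eq:alpha}
\alpha_i=\frac1{r_i}-\frac1{p_i},\quad 1\le i\le m,
\qquad
\alpha_{m+1}=\frac1p-\frac1{r_{m+1}'} .
\end{equation}
We write $\vec r\preceq\vec p$ if $\alpha_1,\dots,\alpha_m\ge0$ and $\alpha_{m+1}>0$, and $\vec r\prec\vec p$ if all the $\alpha_i$ are positive. For weights $\vec w=(w_1,\dots,w_m)$ put $w=\prod_{i=1}^m w_i^{p/p_i}$. Then $\vec w\in A_{\vec p,\vec r}$ means that
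\[
[\vec w]_{A_{\vec p,\vec r}}
=\sup_Q\,\av{w^{1/p}}_{1/\alpha_{m+1},Q}\prod_{i=1}^m\av{w_i^{-1/p_i}}_{1/\alpha_i,Q}<\infty ,
\]
where $1/0=\infty$. For a second vector of exponents $\vec q$ and weights $\vec v$ we define $q$ and $v$ in the same way, and we denote the numbers \eqref{eq:alpha} by $\beta_i$.

The following is \cite[Theorem 1.1]{LMO}, with an explicit constant. As usual, constants are non-decreasing functions of the characteristic of the weight.

\begin{Theorem}\label{thm:main}
Let $\mathcal F$ be a family of $(m+1)$-tuples of non-negative measurable functions, let $\vec r\preceq\vec p$, and let $\varphi:(0,\infty)\to(0,\infty)$ be non-decreasing. Suppose that
\begin{equation}\label{eq:hyp}
\|f\|_{L^p(w)}\le\varphi\big([\vec w]_{A_{\vec p,\vec r}}\big)\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)}
\end{equation}
for all $(f,f_1,\dots,f_m)\in\mathcal F$ and $\vec w\in A_{\vec p,\vec r}$. Let $\vec r\prec\vec q$ and $\lambda=\max_{1\le i\le m+1}\alpha_i/\beta_i$. Then, for all $(f,f_1,\dots,f_m)\in\mathcal F$ and $\vec v\in A_{\vec q,\vec r}$,
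\begin{equation}\label{eq:con}
\|f\|_{L^q(v)}\le(4m+4)^{\frac1p+\frac1q}\,\varphi\big(c\,[\vec v]_{A_{\vec q,\vec r}}^{\lambda}\big)\prod_{i=1}^m\|f_i\|_{L^{q_i}(v_i)},
\end{equation}
where $c$ depends only on $n$, $m$, and the exponents.

If in addition $\vec r\prec\vec s$ and $\frac1s=\sum_{i=1}^m\frac1{s_i}$, then for all $\{(f^j,f_1^j,\dots,f_m^j)\}_j\subset\mathcal F$,
\begin{equation}\label{eq:vv}
\Big\|\Big(\sum_j(f^j)^s\Big)^{\frac1s}\Big\|_{L^q(v)}
\le C\big([\vec v]_{A_{\vec q,\vec r}}\big)\prod_{i=1}^m\Big\|\Big(\sum_j(f_i^j)^{s_i}\Big)^{\frac1{s_i}}\Big\|_{L^{q_i}(v_i)} .
\end{equation}
\end{Theorem}

The choice $\vec r=(1,\dots,1)$ gives the classes $A_{\vec p}$.

\begin{Corollary}
If \eqref{eq:hyp} holds for some $\vec p\in[1,\infty)^m$ and all $\vec w\in A_{\vec p}$, then \eqref{eq:con} and \eqref{eq:vv} hold for all $\vec q,\vec s\in(1,\infty)^m$ and $\vec v\in A_{\vec q}$, with $\lambda=\max\{q_1'/p_1',\dots,q_m'/p_m',q/p\}$.
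\end{Corollary}

\begin{Remark}
The power $\lambda$ in \eqref{eq:con} is the one found by Nieraeth \cite{Nie}. For $m=1$ and $\vec r=(1,1)$ it is the sharp power of \cite{DGPP}. Thus we claim novelty for the proof, not for the statement.
\end{Remark}

\begin{Remark}\label{rem:end}
The same argument gives the known end-point versions of \eqref{eq:con}. If $p_i=r_i$ for some $i\le m$, then $q_i=r_i$ is allowed, as in \cite{LMO}. With the weights written as multipliers, one may also allow $p=r_{m+1}'$, $p_i=\infty$, or $q_i=\infty$ (keeping $q<\infty$), as in \cite{LMMOV,Nie}. See Section \ref{sec:end}.
\end{Remark}

We now describe the idea. A vector $\vec v\in A_{\vec q,\vec r}$ is the same thing as $m+1$ weights $y_i$ with product $1$ whose means $\av{y_i}_{1/\beta_i,Q}$ have bounded product. Since $\sum_i\alpha_i=\sum_i\beta_i$, the weights
\[
z_i=y_iH^{\alpha_i-\beta_i}
\]
have product $1$ for any weight $H$. If $H$ is integrable and majorizes suitable powers of $f,f_1,\dots,f_m$, then the inequality for $\vec p$ with the weights $z_i$ gives the inequality for $\vec q$ with the weights $y_i$. It remains to make the $z_i$ admissible. For this we choose $H$ so that, with $\sigma_i=y_i^{1/\beta_i}$, a power of $H/\sigma_i$ satisfies an $A_1$ condition with respect to $\sigma_i\,dx$, \emph{for all $i$ simultaneously}. Each cube then contains a point at which every $z_i$ controls its own mean, and at that point the product of the $z_i$ is $1$.

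Several ingredients are borrowed. The description by $m+1$ weights with product $1$ appears in \cite{LMO} and is used systematically in \cite{Nie}. Treating the exponents of the weight class separately from those of the Lebesgue spaces is emphasized by Sauer \cite{Sau} for product classes. Running the Rubio de Francia algorithm on a sum of operators goes back to the proof of the factorization theorem in \cite{CJR}. The use of centered weighted maximal operators and of the cube $3Q$ comes from Lerner \cite{Ler}, whose method is also adapted in \cite{Nie}. To our knowledge, the single majorant and the one-point estimate of Proposition \ref{prop:key} are new.

Section \ref{sec:aux} constructs $H$ and estimates the new weights. Section \ref{sec:proof} deduces Theorem \ref{thm:main}.

\section{Auxiliary results}\label{sec:aux}

For a locally integrable weight $\sigma$, let
\[
M_\sigma g(x)=\sup_{P}\frac1{\sigma(P)}\int_P|g|\,\sigma\,dy,
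\]
where $P$ runs over the cubes centered at $x$. The only result we quote is the following classical consequence of the Besicovitch covering theorem (see \cite[Section 7.1]{Gra}): for $1<\rho<\infty$,
\begin{equation}\label{eq:max}
\|M_\sigma g\|_{L^\rho(\sigma)}\le C_{n,\rho}\|g\|_{L^\rho(\sigma)},
\end{equation}
with $C_{n,\rho}$ independent of $\sigma$.

\begin{Lemma}\label{lem:H}
Let $0<t<1$, let $\sigma_1,\dots,\sigma_k$ be locally integrable weights, and let $h\ge0$ satisfy $0<\|h\|_{L^1}<\infty$. There is a weight $H\ge h$ with $\|H\|_{L^1}\le2^{1/t}\|h\|_{L^1}$ such that the functions $u_i=H/\sigma_i$ satisfy
\begin{equation}\label{eq:A1}
\fint_Q u_i^t\,\sigma_i\,dx\le D\Big(\fint_{3Q}\sigma_i\,dx\Big)\essinf_Q u_i^t
\end{equation}
for every $i$ and every cube $Q$. Here $D$ depends only on $n$, $k$, and $t$.
\end{Lemma}

\begin{proof}
By \eqref{eq:max}, the sublinear operator
\[
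Sg=\sum_{i=1}^k\sigma_i^t\,M_{\sigma_i}(g\,\sigma_i^{-t})
\]
is bounded on the unweighted space $L^{1/t}$, with norm at most $B=k\,C_{n,1/t}$. Define $H$ by
\[
H^t=\sum_{j=0}^\infty\frac{S^j(h^t)}{(2B)^j}.
\]
Then $H\ge h$ and $\|H^t\|_{L^{1/t}}\le2\|h^t\|_{L^{1/t}}$, and $H>0$ because $S(h^t)>0$. Also $S(H^t)\le2BH^t$, whence $M_{\sigma_i}(u_i^t)\le2Bu_i^t$ for every $i$. Each $x\in Q$ is the center of a cube $P$ with $Q\subset P\subset3Q$. Therefore $\int_Qu_i^t\sigma_i\le2B\,\sigma_i(3Q)\,u_i(x)^t$ for a.e.\ $x\in Q$, which is \eqref{eq:A1} with $D=2\cdot3^nB$.
\end{proof}

We call a tuple of weights $y=(y_1,\dots,y_{m+1})$ \emph{balanced} if $y_1\cdots y_{m+1}=1$ a.e. For $\beta\in[0,\infty)^{m+1}$ we set
\[
[y]_\beta=\sup_Q\prod_{i=1}^{m+1}\av{y_i}_{1/\beta_i,Q}.
\]

\begin{Proposition}\label{prop:key}
Let $\alpha\in[0,\infty)^{m+1}$ and $\beta\in(0,\infty)^{m+1}$ have the same sum, and let $\lambda>1$ satisfy $\alpha_i\le\lambda\beta_i$ for all $i$. Let $y$ be balanced with $[y]_\beta<\infty$, and let $h\ge0$ satisfy $0<\|h\|_{L^1}<\infty$. There is a weight $H\ge h$ with $\|H\|_{L^1}\le4\|h\|_{L^1}$ such that the balanced tuple $z_i=y_iH^{\alpha_i-\beta_i}$ satisfies
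\[
[z]_\alpha\le c\,[y]_\beta^\lambda,
\]
where $c$ depends only on $n$, $m$, $\beta$, and $\lambda$.
\end{Proposition}

\begin{proof}
The weights $\sigma_i=y_i^{1/\beta_i}$ are locally integrable because $[y]_\beta<\infty$. Take $H$ and $u_i=H/\sigma_i$ from Lemma \ref{lem:H}, with
\[
t=\max\Big\{\frac1\lambda,\,1-\frac1\lambda\Big\}\in\Big[\frac12,1\Big).
\]
Then $\|H\|_{L^1}\le4\|h\|_{L^1}$ and $z_i=\sigma_i^{\alpha_i}u_i^{\alpha_i-\beta_i}$. Fix a cube $Q$, and put $\mu_i=\essinf_Qu_i$ and $a_i=D\fint_{3Q}\sigma_i$. Now \eqref{eq:A1} reads
\begin{equation}\label{eq:A1b}
\fint_Qu_i^t\,\sigma_i\,dx\le a_i\,\mu_i^t,
\end{equation}
and in particular $0<\mu_i<\infty$.

We first observe that
\begin{equation}\label{eq:mean}
\av{z_i}_{1/\alpha_i,Q}\le a_i^{\alpha_i}\mu_i^{\alpha_i-\beta_i}.
\end{equation}
If $\alpha_i=0$ this is clear, since $z_i=u_i^{-\beta_i}$. Otherwise $\theta=1-\beta_i/\alpha_i\le1-1/\lambda\le t$. Hence $z_i^{1/\alpha_i}=u_i^\theta\sigma_i\le\mu_i^{\theta-t}u_i^t\sigma_i$ a.e.\ on $Q$, and \eqref{eq:A1b} gives \eqref{eq:mean}.

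Next we choose the point. By \eqref{eq:A1b}, the function $\sum_iu_i^t\sigma_i/(a_i\mu_i^t)$ has average at most $m+1$ on $Q$, so it is at most $m+1$ on a subset of $Q$ of positive measure. Pick $x$ in this subset at which all the weights are positive and finite, $u_i(x)\ge\mu_i$ for all $i$, and $\prod_iy_i(x)=\prod_iz_i(x)=1$. Then
\[
1\le\Big(\frac{u_i(x)}{\mu_i}\Big)^t\le\kappa_i:=\frac{(m+1)\,a_i}{\sigma_i(x)} .
\]
As $1/t\le\lambda$, we have $1\le u_i(x)/\mu_i\le\kappa_i^\lambda$. Dividing \eqref{eq:mean} by $z_i(x)$ we obtain
\[
\frac{\av{z_i}_{1/\alpha_i,Q}}{z_i(x)}
\le\kappa_i^{\alpha_i}\Big(\frac{u_i(x)}{\mu_i}\Big)^{\beta_i-\alpha_i}
\le\kappa_i^{\alpha_i+\lambda\max\{\beta_i-\alpha_i,\,0\}}
\le\kappa_i^{\lambda\beta_i},
\]
where the last step uses $\kappa_i\ge1$, $\lambda>1$, and $\alpha_i\le\lambda\beta_i$. By the definition of $\kappa_i$, this says that
\begin{equation}\label{eq:point}
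\frac{\av{z_i}_{1/\alpha_i,Q}}{z_i(x)}
\le\big((m+1)D\big)^{\lambda\beta_i}\bigg(\frac{\av{y_i}_{1/\beta_i,3Q}}{y_i(x)}\bigg)^{\lambda}.
\end{equation}
Multiply over $i$. On both sides the denominators have product $1$, and we conclude that $\prod_i\av{z_i}_{1/\alpha_i,Q}\le c\,[y]_\beta^\lambda$ with $c=((m+1)D)^{\lambda\sum_i\beta_i}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Step 1: Reductions}

The vectors $\alpha$ and $\beta$ have the same sum, namely $\sum_{i=1}^{m+1}\frac1{r_i}-1$. Hence $\lambda>1$ unless $\vec q=\vec p$, in which case there is nothing to prove.

Fix $(f,f_1,\dots,f_m)\in\mathcal F$. If $z$ is balanced, the weights $w_i=z_i^{-p_i}$, $1\le i\le m$, satisfy $w^{1/p}=z_{m+1}$ and $[\vec w]_{A_{\vec p,\vec r}}=[z]_\alpha$. Thus \eqref{eq:hyp} says that
\begin{equation}\label{eq:hyp2}
\|fz_{m+1}\|_{L^p}\le\varphi([z]_\alpha)\prod_{i=1}^m\|f_i/z_i\|_{L^{p_i}}
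\end{equation}
for every balanced $z$ with $[z]_\alpha<\infty$. Likewise, $\vec v\in A_{\vec q,\vec r}$ gives the balanced tuple
\[
y=(v_1^{-1/q_1},\dots,v_m^{-1/q_m},v^{1/q}),\qquad[y]_\beta=[\vec v]_{A_{\vec q,\vec r}},
\]
and we have to bound $\|fy_{m+1}\|_{L^q}$ in terms of $N_i=\|f_i/y_i\|_{L^{q_i}}$, $1\le i\le m$.

If some $N_i$ vanishes, then \eqref{eq:hyp2} with $z=(1,\dots,1)$ shows that $f=0$ a.e. We may therefore assume that $0<N_i<\infty$ for all $i$. By monotone convergence, it is enough to bound $N=\|gy_{m+1}\|_{L^q}$ for each $g$ with $0\le g\le f$ and $0<N<\infty$.

\subsection{Step 2: Extrapolation on all components at once}

The functions
\[
h_0=\Big(\frac{g\,y_{m+1}}{N}\Big)^q,
\qquad
h_i=\Big(\frac{f_i}{N_i\,y_i}\Big)^{q_i},\quad1\le i\le m,
\]
have integral $1$. Apply Proposition \ref{prop:key} to $h=h_0+\dots+h_m$. We get $H\ge h$ with $A=\|H\|_{L^1}\le4m+4$, and a balanced tuple $z$ with $[z]_\alpha\le c\,[y]_\beta^\lambda$, given by
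\[
z_i=y_iH^{\frac1{q_i}-\frac1{p_i}},\quad1\le i\le m,
\qquad
z_{m+1}=y_{m+1}H^{\frac1p-\frac1q}.
\]
Since $h_i\le H$ for $0\le i\le m$, we have pointwise
\begin{equation}\label{eq:pw}
\frac{f_i}{z_i}\le N_iH^{\frac1{p_i}},\quad1\le i\le m,
\qquad
Nh_0^{\frac1p+\frac1q}\le Nh_0^{\frac1q}H^{\frac1p}=g\,z_{m+1}H^{\frac1q}.
\end{equation}
The first inequality gives $\|f_i/z_i\|_{L^{p_i}}\le N_iA^{1/p_i}$. In the second we take $L^\ell$ norms, where $\frac1\ell=\frac1p+\frac1q$. H\"older's inequality, $g\le f$, and \eqref{eq:hyp2} then yield
\[
N\le A^{\frac1q}\|fz_{m+1}\|_{L^p}
\le A^{\frac1q+\frac1p}\,\varphi\big(c\,[y]_\beta^\lambda\big)\prod_{i=1}^mN_i .
\]
This proves \eqref{eq:con}.

\subsection{Step 3: Vector-valued inequalities}

Here we follow the standard argument, as in \cite{CMP,LMO}. Let $F=(\sum_j(f^j)^s)^{1/s}$ and $F_i=(\sum_j(f_i^j)^{s_i})^{1/s_i}$. By \eqref{eq:con} with $\vec s$ in place of $\vec q$, and by H\"older's inequality for sums, there is a non-decreasing $\psi$ such that, for all $\vec w\in A_{\vec s,\vec r}$ and with $w=\prod_iw_i^{s/s_i}$,
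\begin{align*}
\|F\|_{L^s(w)}=\Big(\sum_j\|f^j\|_{L^s(w)}^s\Big)^{\frac1s}
&\le\psi\big([\vec w]_{A_{\vec s,\vec r}}\big)\Big(\sum_j\prod_{i=1}^m\|f_i^j\|_{L^{s_i}(w_i)}^s\Big)^{\frac1s}\\
&\le\psi\big([\vec w]_{A_{\vec s,\vec r}}\big)\prod_{i=1}^m\|F_i\|_{L^{s_i}(w_i)}.
\end{align*}
So the tuples $(F,F_1,\dots,F_m)$ satisfy \eqref{eq:hyp} with $\vec s$ in place of $\vec p$, and \eqref{eq:con} for these tuples is \eqref{eq:vv}. The proof of Theorem \ref{thm:main} is complete. \qed

\subsection{Proof of Remark \ref{rem:end}}\label{sec:end}

Suppose that $\alpha_i=\beta_i=0$ for some indices $i$. Omit them from the definition of $\lambda$, from the application of Lemma \ref{lem:H}, and from the sum used to select $x$. For such an index $z_i=y_i$, and we may also require that $y_i(x)\le\av{y_i}_{\infty,Q}$. The left-hand side of \eqref{eq:point} is then at least $1$, so \eqref{eq:point} holds trivially. Hence Proposition \ref{prop:key} remains true, and Steps 1 and 2 apply as before.

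With the weights written as multipliers, the hypothesis is \eqref{eq:hyp2}, which makes sense for infinite exponents. We never used that $\alpha_{m+1}>0$, or that $p$ and the $p_i$ are finite. If $q_i=\infty$, take $h_i=0$. Then $f_i/y_i\le N_i$, so \eqref{eq:pw} still holds and the rest of Step 2 is unchanged. \qed

\end{document}
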